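\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\eu}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Cluster algebras from exceptional curves]{Cluster algebras from exceptional curves: categorification over an arbitrary field}
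\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the cluster category of an exceptional curve over an arbitrary field categorifies a skew-symmetrizable cluster algebra. Its exchange graph need not be connected: the number of components is the product of the weights of the points of degree at least four. Each component is the exchange graph of a cluster algebra. We construct cluster characters on all objects for every curve over a finite field, and for every non-wild curve with connected exchange graph over any field. In particular, the categorification theorem of Barot and Geiss holds for a tubular curve if and only if its Grothendieck group has rank at least four.
\end{abstract}
\maketitle

\section{Introduction}

A skew-symmetrizable matrix $B$ defines a cluster algebra $\cA(B)$, which we always take with trivial coefficients. Its cluster variables are produced by a recursion. One aim of categorification is to identify them with the indecomposable rigid objects of a 2-Calabi-Yau category.

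Barot and Geiss \cite[Thm.~1.1]{BG} did this for the elliptic types $\mathsf D_4^{(1,1)}$ and $\mathsf E_{6,7,8}^{(1,1)}$, by means of a cluster character on the cluster category of a tubular weighted projective line. They used the connectedness of the exchange graph, proved in \cite{BKL}. Fu and Geng \cite{FG} later established connectedness for all hereditary categories with a tilting object, settling a conjecture of Happel and Unger, and so extended the bijection to all weighted projective lines. These results assume an algebraically closed ground field. They therefore reach only skew-symmetric matrices, and miss the exceptional mutation finite classes of elliptic type $\mathsf G_2$ and $\mathsf F_4$ found in \cite{FeST}.

Let $k$ be any field. By Happel and Reiten \cite{HR}, a connected Ext-finite hereditary $k$-category with a tilting object is derived equivalent to a hereditary algebra or to the category $\coh\XX$ of coherent sheaves over an \emph{exceptional curve}. For hereditary algebras the exchange graph is connected \cite{Hu}, and over finite fields there is a cluster character formula \cite{Ru}. We treat the curves.

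A point $x\in\XX$ has a \emph{weight} $p_x$ and a \emph{degree} $d_x$, see Section~\ref{sec:coh}. For a curve obtained from $\PP^1_k$ by inserting weights, $d_x$ is the degree of the closed point $x$. If $k$ is algebraically closed, every $d_x$ is $1$. The curve is \emph{domestic}, \emph{tubular} or \emph{wild} according as
\[
\chi_\XX=2-\sum_x d_x\Bigl(1-\frac1{p_x}\Bigr)
\]
is positive, zero or negative. Its cluster category is $\cC=\Db(\coh\XX)/\eu{\tau^{-1}[1]}$.

We call two indecomposable objects $M,N$ of $\cC$ a \emph{simple pair} if $\Ext^1_\cC(M,N)$ is a simple module over both $\End_\cC(M)$ and $\End_\cC(N)$. The non-split triangles $N\to B\to M\to N[1]$ and $M\to B'\to N\to M[1]$ then have well-defined middle terms. A \emph{cluster character} is a map $X_?$ from isomorphism classes of objects to a commutative ring such that $X_{M\oplus N}=X_MX_N$ always holds and
\begin{equation}\label{eq:char}
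X_MX_N=X_B+X_{B'}\qquad\text{for every simple pair }M,N.
\end{equation}
For algebraically closed $k$ this is Palu's notion \cite{Pa}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\XX$ be an exceptional curve over an arbitrary field $k$.
\begin{itemize}
\item[(a)] The exchange graph of $\cC$ has exactly $\prod_{x:\,d_x\ge4}p_x$ connected components.
\item[(b)] Let $T$ be a basic cluster-tilting object. Its exchange matrix $B_T$ is skew-symmetrizable. There is a bijection $E\mapsto X_E$ from the indecomposable summands of the objects in the component of $T$ to the cluster variables of $\cA(B_T)$. It induces a bijection from this component to the set of clusters, compatible with mutation.
\item[(c)] The map in {\rm(b)} extends to a cluster character on all objects of $\cC$ if $k$ is finite, and also if $\XX$ is not wild and the exchange graph is connected.
\end{itemize}
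\end{theorem}

Thus all indecomposable rigid objects correspond to cluster variables precisely when every point of weight at least $2$ has degree at most $3$. For tubular curves we obtain a sharp form of the theorem of Barot and Geiss.

\begin{corollary}\label{cor:tub}
Let $\XX$ be tubular over any field. There is a cluster character inducing bijections from the indecomposable rigid objects of $\cC$ to the cluster variables of $\cA(B_T)$, and from the basic cluster-tilting objects to the clusters, if and only if $K_0(\coh\XX)$ has rank at least $4$. Every cluster algebra of elliptic type $\mathsf G_2$ or $\mathsf F_4$ is categorified in this way over every finite field.
\end{corollary}

The hypothesis on the field in \cite{FG} turns out to be necessary.

\begin{corollary}\label{cor:fields}
If $k$ is not algebraically closed, every positive integer is the number of components of the exchange graph of some exceptional curve over $k$.
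\end{corollary}

\begin{remark}
{\bf(a)} Disconnected exchange graphs are known from once-punctured closed surfaces, which give two components \cite{Yu}. We borrow from \cite{FG} the reduction of connectedness to chains of compatible objects. The count in Theorem~\ref{thm:main}(a) then comes from a convexity property of the Euler form. The proof of part~(b) adapts arguments of \cite{ABS,DK} and uses \cite{GHKK}.

{\bf(b)} Other characters for skew-symmetrizable cluster algebras are due to Demonet \cite{De}, using group actions, and to Fei \cite{Fe}, using monodromy over $\mathbb C(\!(t)\!)$. Our character over finite fields is modelled on the quantum character of Xu and Yang \cite{XY} for weighted projective lines.

{\bf(c)} Parts (a) and (b) of the theorem have no hypotheses. Outside the cases listed in (c) and the algebraically closed case \cite{Pa}, we do not know whether $X_?$ extends to the non-rigid objects. This remains open in particular for wild curves over $\mathbb Q$.
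\end{remark}

\section{Coherent sheaves over exceptional curves}\label{sec:coh}

\subsection{Basic notions}
An exceptional curve is given by a connected noetherian abelian $k$-category $\cH=\coh\XX$ with finite dimensional Hom and Ext spaces, a tilting object, an object of infinite length, and an autoequivalence $\tau$ with $D\Ext^1(M,N)\cong\Hom(N,\tau M)$. It is hereditary. Dimensions are taken over $k$, and $\eu{M,N}=\dim\Hom(M,N)-\dim\Ext^1(M,N)$. A sheaf is \emph{rigid} if it has no self-extensions, and \emph{exceptional} if it is also indecomposable. Two sheaves are \emph{compatible} if their sum is rigid. We use the following standard facts; see \cite{Le}, \cite[Ch.~0 and \S8.1]{Ku}, \cite[\S2]{AK} and \cite{BBNS}.

\begin{itemize}
\item[(C1)] Each sheaf is the sum of a bundle and a torsion sheaf, that is, a sheaf of finite length. There are no nonzero maps from torsion sheaves to bundles. The rank is additive, $\tau$-invariant, and zero exactly on torsion sheaves. Bundles are filtered by line bundles, and the endomorphism ring of a line bundle is a division algebra.

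\item[(C2)] The torsion sheaves form pairwise orthogonal uniserial categories, the tubes, indexed by the infinitely many points $x\in\XX$. The simple objects at $x$ are $S^x_j=\tau^jS^x_0$ with $j\in\ZZ/p_x$, and almost all $p_x$ are $1$. A nonzero bundle maps onto some simple in each tube. When $x$ is fixed we drop it from the notation, and write $S_{a,b}$ for the indecomposable with composition factors $S_a,\dots,S_b$ from top to socle; $S_{a,a-1}=0$. It is exceptional if and only if its length is less than $p_x$.

\item[(C3)] There is a tilting bundle. The group $K_0(\cH)$ is free of rank $n=2+\sum_x(p_x-1)$, and the simple sheaves generate the kernel of the rank.

\item[(C4)] For each $x$ there is an autoequivalence $\sigma_x$ which acts as $\tau^{-1}$ on the simples at $x$ and fixes the objects of the other tubes. For a bundle $E$, the bundle $\sigma_xE$ is the minimal universal extension of simples at $x$ by $E$.

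\item[(C5)] Let $o\in\prod_x\ZZ/p_x$. Call a nonzero bundle $E$ \emph{pure of type $o$} if $\Hom(E,S^x_j)=0$ whenever $j\ne o_x$. These are the bundles of a perpendicular category which is an exceptional curve without weights. So the indecomposable ones are exceptional, include line bundles, and form a sequence in which consecutive terms are compatible.

\item[(C6)] If $\XX$ is domestic, all indecomposable bundles are exceptional. If $\XX$ is tubular, then each indecomposable sheaf becomes a torsion sheaf under a derived equivalence with a suitable tubular curve.
\end{itemize}

\subsection{Discrete invariants}
Fix a pure line bundle $L$ of type $0$ and put
\[
\kappa=\dim\End(L),\quad s_x=\dim\End(S^x_0),\quad h_x=\dim\Hom(L,S^x_0),\quad d_x=\frac{h_x^2}{\kappa s_x}.
\]
So the \emph{degree} $d_x$ is the product of the dimensions of $\Hom(L,S_0^x)$ over its two division algebras. In the symbol of $\XX$, as written in \cite{BBNS}, it is the number $\varepsilon d_i$. For a nonzero bundle $E$ define
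\[
a^x_j(E)=\frac{\eu{E,S^x_j}}{h_x\rk E},\qquad \nu(E)=\frac{\eu{E,E}}{(\rk E)^2}.
\]

\begin{lemma}\label{lem:RR}
The numbers $a^x_j(E)$, $j\in\ZZ/p_x$, are non-negative with sum $1$, and
\begin{equation}\label{eq:RR}
\nu(E)=\kappa\Bigl(1-\frac12\sum_xd_x\bigl(1-\|a^x(E)\|^2\bigr)\Bigr),
\end{equation}
where $\|\cdot\|$ is the Euclidean norm.
\end{lemma}

\begin{proof}
Non-negativity holds because $\Ext^1(E,S^x_j)=0$. Write $[E]/\rk E=[L]+\sum_{x,j}c^x_j[S^x_j]$ with rational coefficients. At each point, Serre duality gives
\[
\eu{S_i,S_j}=s(\delta_{i,j}-\delta_{i+1,j}),\qquad \eu{L,S_j}=h\delta_{j,0},\qquad \eu{S_j,L}=-h\delta_{j,-1}.
\]
Hence $a_j=\delta_{j,0}+\frac sh(c_j-c_{j-1})$, and these numbers add up to $1$. The point contributes to $\nu(E)-\kappa$ the amount
\[
h(c_0-c_{-1})+\frac s2\sum_j(c_j-c_{j-1})^2=\frac{h^2}{2s}\bigl(\|a\|^2-1\bigr).\qedhere
\]
\end{proof}

In particular $\nu(E)\le\kappa$, with equality if and only if $E$ is pure. It follows that $\kappa$, $h_x$ and $d_x$ do not depend on $L$. Note also that the vector $a(E)=(a^x_j(E))$ of a direct sum is the average of the vectors of the summands, weighted by rank, and that $\nu$ is a convex function of $a$.

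\subsection{Rigid objects and cluster-tilting objects}
By the lemma of Happel and Ringel \cite{HRi}, a nonzero map $M\to N$ between indecomposables with $\Ext^1(N,M)=0$ is injective or surjective. So exceptional sheaves have division algebras as endomorphism rings, and the summands of a basic rigid sheaf can be ordered into an exceptional sequence. For a basic tilting sheaf $T=\bigoplus_{i=1}^n T_i$ the classes $[T_i]$ form a basis of $K_0(\cH)$ with triangular Gram matrix. Consequently
\begin{equation}\label{eq:det}
\Delta=\prod_i\dim\End(T_i)
\end{equation}
is the discriminant of the Euler form, and is independent of $T$. The next lemma is well known.

\begin{lemma}\label{lem:perp}
{\rm(a)} Every rigid sheaf is a summand of a tilting sheaf.

{\rm(b)} If $E$ is an exceptional bundle, the category $E^\perp$ of sheaves $Z$ with $\Hom(E,Z)=0=\Ext^1(E,Z)$ is the module category of a hereditary algebra with $n-1$ simples.
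\end{lemma}

\begin{proof}
Let $E$ be a nonzero bundle, and let $x$ have weight $1$. Applying a high power of $\sigma_x^{-1}$ to a tilting bundle, we get a tilting bundle $T$ such that $\tau T$ is filtered by line bundles $L'$ with $\eu{E,L'}<0$. Suppose $\Ext^1(E,Z)=0$. A nonzero map $Z\to L'$ would have torsion cokernel and so force $\Ext^1(E,L')=0$. Thus $\Hom(Z,\tau T)=0$, that is, $\Ext^1(T,Z)=0$.

(a) For rigid $M$ we now have a tilting bundle $T$ with $\Ext^1(T,M)=0$; if $M$ is torsion, any tilting bundle will do. Take a universal extension $0\to T\to Y\to M'\to0$ with $M'\in\add M$. By Bongartz' argument $M\oplus Y$ is tilting.

(b) The inclusion of the hereditary abelian subcategory $E^\perp$ has a left adjoint, and $K_0(\cH)=\ZZ[E]\oplus K_0(E^\perp)$, see \cite{GL}. On $E^\perp$ the functor $\Hom(T,-)$ is exact and kills no nonzero object. So the adjoint sends $T$ to a projective generator.
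\end{proof}

The category $\cC$ is triangulated and 2-Calabi-Yau \cite{Ke}. It has the same isomorphism classes of objects as $\cH$, and
\begin{equation}\label{eq:ext}
\Ext^1_\cC(M,N)=\Ext^1(M,N)\oplus D\Ext^1(N,M).
\end{equation}
If $T$ is tilting and $\Ext^1(T,M)=0$, there is an exact sequence $0\to T^1\to T^0\to M\to0$ with $T^i\in\add T$. It splits if also $\Ext^1(M,T)=0$. Together with Lemma~\ref{lem:perp}(a), this shows that the cluster-tilting objects of $\cC$ are the tilting sheaves; compare \cite{BMRRT,BKL}.

By \cite[Thm.~5.3]{IY}, each summand $T_j$ of a basic tilting sheaf $T$ can be replaced by exactly one other object $T_j^*$ to give a tilting sheaf $\mu_jT$. There are \emph{exchange triangles}
\[
T_j^*\to B_j\to T_j\to T_j^*[1],\qquad T_j\to B'_j\to T_j^*\to T_j[1],
\]
in which $B_j\to T_j$ and $T_j\to B_j'$ are minimal $\add(T/T_j)$-approximations. The \emph{exchange graph} is the $n$-regular graph with edges joining $T$ to $\mu_jT$. The \emph{exchange matrix} $B_T=(b_{ij})$ is given by the multiplicities $b_{ij}=[B_j:T_i]-[B'_j:T_i]$.

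\section{Components of the exchange graph}

\subsection{Reduction to bundles}
Call two exceptional bundles \emph{linked} if they are joined by a chain of exceptional bundles in which consecutive terms are compatible.

\begin{lemma}\label{lem:link}
The basic tilting sheaves containing a given exceptional bundle $E$ form a connected subgraph of the exchange graph.
\end{lemma}

\begin{proof}
For a sheaf $M$ compatible with $E$, let $\pi M\in\Db(\cH)$ be the cone of the evaluation map $\Hom(E,M)\otimes_{\End E}E\to M$. Then $\Hom(E,\pi M[i])=0$ for all $i$. So $\pi M=C\oplus K[1]$, where the cokernel $C$ and the kernel $K$ lie in $E^\perp$. Since $K$ embeds in a power of $E$, it is projective in $E^\perp$.

We have $\Hom(\pi M,\pi M[i])=\Hom(M,\pi M[i])$. This space is zero for $i=1$, so $C$ is rigid and $\Hom(K,C)=0$. For $i=0$ it is a quotient of $\End(M)$. Hence $\pi M$ is indecomposable if $M$ is exceptional and $M\not\cong E$. In that case the connecting map of the triangle is a minimal left $\add E[1]$-approximation of $\pi M$, because $\Ext^1(M,E)=0$. So $\pi M$ determines $M$.

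Thus $T\mapsto\pi(T/E)$ is an injective graph morphism from our subgraph to the exchange graph of support tilting modules in $E^\perp$. Both graphs are $(n-1)$-regular, and the second is connected by Lemma~\ref{lem:perp}(b) and Hubery's theorem \cite{Hu}. So the morphism is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:linked}
Taking bundle summands gives a bijection from the components of the exchange graph to the classes of linked exceptional bundles.
\end{proposition}

\begin{proof}
The Euler form is non-degenerate on the span of the summands of a rigid sheaf. It is degenerate on the kernel of the rank, a group of rank $n-1$, since $\sum_j[S^x_j]$ pairs to zero with all simples. So a rigid torsion sheaf has at most $n-2$ non-isomorphic indecomposable summands. Therefore adjacent tilting sheaves share a bundle summand, and the map is well defined. It is bijective by Lemmas~\ref{lem:perp}(a) and~\ref{lem:link}.
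\end{proof}

\subsection{Reduction to pure bundles}
We produce compatible bundles as kernels.

\begin{lemma}\label{lem:kernel}
Let $E$ be an exceptional bundle and $W$ an indecomposable torsion sheaf whose top receives a nonzero map from $E$. Put $m=\eu{E,W}/\eu{E,E}$. Then the evaluation map $E^m\to W$ is surjective, its kernel $K$ is a nonzero bundle compatible with $E$, and
\[
\eu{K,K}=m\eu{E,\tau W}+\eu{W,W}.
\]
\end{lemma}

\begin{proof}
The functor $\Hom(E,-)$ is exact on torsion sheaves and $W$ is uniserial, so the map is surjective. It induces an isomorphism under $\Hom(E,-)$, whence $\Ext^1(E,K)=0$. By heredity, $\Ext^1(K,E\oplus K)$ is a quotient of $\Ext^1(E^m,E\oplus K)=0$. The formula follows from $[K]=m[E]-[W]$ and $\eu{W,E}=-\eu{E,\tau W}$.
\end{proof}

By \eqref{eq:det}, an exceptional bundle has $\eu{E,E}\le\Delta$. So for each $c>0$ the exceptional bundles with $\nu(E)\ge c$ have bounded rank. Hence $a(E)$ and $\nu(E)$ take only finitely many values on them.

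\begin{proposition}\label{prop:pure}
Every exceptional bundle is linked to a pure one.
\end{proposition}

\begin{proof}
Choose $E$ with $\nu(E)$ maximal in its class, and suppose that $E$ is not pure. At some point $x$, at least two of the numbers $\eu{E,S_j}$, $j\in\ZZ/p_x$, are nonzero. Let $\eu{E,S_i}$ be the smallest nonzero one, and let $j>i$ be the next integer with $\eu{E,S_j}\neq0$. Then $W=S_{i,j-1}$ has length less than $p_x$, so $\eu{W,W}>0$. Moreover
\[
\eu{E,\tau W}=\eu{E,S_j}\ge\eu{E,S_i}=\eu{E,W}.
\]
The kernel in Lemma~\ref{lem:kernel} therefore satisfies $\eu{K,K}>m^2\eu{E,E}$. As $\rk K=m\rk E$, this says $\nu(K)>\nu(E)$. By convexity, some indecomposable summand $P$ of $K$ has $\nu(P)>\nu(E)$. But $P$ is compatible with $E$, a contradiction.
\end{proof}

\subsection{Linking pure bundles}
By (C5), pure exceptional bundles of the same type are linked. It remains to compare different types.

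\begin{lemma}\label{lem:small}
If $d_x\le3$, pure exceptional bundles whose types differ only at $x$ are linked.
\end{lemma}

\begin{proof}
We may assume $p_x\ge2$ and, after renumbering, that the types at $x$ are $0$ and $1$. Consider the exceptional bundles $E$ which are linked to the first bundle, have the same vectors $a^y$ as it for $y\ne x$, and have $a^x(E)=(1-t,t,0,\dots,0)$ for some $t$. By \eqref{eq:RR},
\[
\nu(E)=\kappa\bigl(1-d_x\,t(1-t)\bigr)\ge\kappa/4.
\]
So only finitely many $t$ occur, and we choose $E$ with $t$ maximal. Suppose $t<1$, and apply Lemma~\ref{lem:kernel} with $W=S_0$. Since
\[
\eu{K,S_j}=m\eu{E,S_j}-s_x(\delta_{j,0}-\delta_{j,1}),
\]
the vector $a(K)$ has the same shape as $a(E)$, with a larger $t$. By non-negativity all summands of $K$ have this shape, and one of them has a larger $t$ than $E$. This contradiction shows $t=1$.
\end{proof}

\begin{lemma}\label{lem:large}
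If $d_x\ge4$, each nonzero rigid bundle $E$ has a unique index $j$ with $a^x_j(E)>\frac12$. Linked exceptional bundles have the same index.
\end{lemma}

\begin{proof}
Since $\nu(E)>0$, formula \eqref{eq:RR} gives $1-\|a^x\|^2<2/d_x\le\frac12$. Hence $\max_ja^x_j\ge\|a^x\|^2>\frac12$. Suppose that compatible bundles $E,E'$ have indices $j\ne j'$. Then $a^x_j(E)>\frac12>a^x_j(E')$, so a suitable sum $E^u\oplus E'^{\,v}$ has $a_j^x=\frac12$. This rigid bundle has no coordinate greater than $\frac12$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Lemma~\ref{lem:large} assigns an element of $\prod_{d_x\ge4}\ZZ/p_x$ to each class of linked bundles. This map is surjective by (C5). It is injective by Proposition~\ref{prop:pure}, Lemma~\ref{lem:small} and (C5). Now apply Proposition~\ref{prop:linked}.
\end{proof}

\section{Cluster variables}

\subsection{Exchange matrices}
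Let $T=\bigoplus_iT_i$ be a basic tilting sheaf and $c_i=\dim\End(T_i)$. We write $[b]_+=\max(b,0)$.

\begin{proposition}\label{prop:matrix}
The objects $B_j$ and $B'_j$ have no common summand, and $T_j,T_j^*$ is a simple pair. The matrix $(c_ib_{ij})$ is skew-symmetric, and $B_{\mu_jT}=\mu_j(B_T)$.
\end{proposition}

\begin{proof}
The algebra $A=\End(T)$ is triangular of global dimension at most $2$, and $\Db(A)\simeq\Db(\cH)$ \cite{HRS}. Let $Z_i$ be its simple modules, so that $\eu{T_i,Z_j}=c_i\delta_{i,j}$. As in \cite{ABS}, we have $\End_\cC(T)=A\oplus\Ext^2_A(DA,A)$, where the second summand is an ideal of square zero. Since $\Ext^2_A$ is right exact in each variable, the top of this bimodule is the sum of the spaces $\Ext^2_A(Z_i,Z_j)$. So the space of irreducible maps $T_i\to T_j$ in $\add T\subset\cC$ has dimension
\begin{equation}\label{eq:irr}
\iota_{ij}=\dim\Ext^1_A(Z_j,Z_i)+\dim\Ext^2_A(Z_i,Z_j).
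\end{equation}

By triangularity the $Z_i$ form an exceptional sequence in some order. They are thus shifts of exceptional sheaves. For an exceptional pair of sheaves $(M,N)$, one of $\Hom(M,N)$ and $\Ext^1(M,N)$ vanishes: a nonzero map is injective or surjective, and then $\Ext^1(M,N)$ is a quotient of $\Ext^1(N,N)$ or of $\Ext^1(M,M)$. Therefore $\iota_{ii}=0$ and $\iota_{ij}\iota_{ji}=0$.

As $\iota_{jj}=0$, every radical endomorphism of $T_j$ in $\cC$ factors through $\add(T/T_j)$. It follows that $[B_j:T_i]=\iota_{ij}/c_i$ and $[B_j':T_i]=\iota_{ji}/c_i$, so $B_j$ and $B_j'$ have no common summand. It also follows from the first exchange triangle that $\Ext^1_\cC(T_j,T_j^*)\cong\End_\cC(T_j)/\rad$. By symmetry $T_j,T_j^*$ is a simple pair, and $\dim\End(T_j^*)=c_j$. From \eqref{eq:irr} we get
\begin{equation}\label{eq:skew}
c_ib_{ij}=\iota_{ij}-\iota_{ji}=\eu{Z_i,Z_j}-\eu{Z_j,Z_i}.
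\end{equation}

By \eqref{eq:ext}, one of the two exchange triangles comes from a short exact sequence of sheaves. So $[T_j^*]=-[T_j]+\sum_i[\epsilon b_{ij}]_+[T_i]$ in $K_0(\cH)$ for a sign $\epsilon$. The dual basis for $\mu_jT$ is then
\[
[Z_j']=-[Z_j],\qquad [Z_i']=[Z_i]+[-\epsilon b_{ji}]_+[Z_j]\quad(i\ne j).
\]
Substituting in \eqref{eq:skew} gives $b'_{ij}=-b_{ij}$, $b'_{ji}=-b_{ji}$, and
\[
b'_{il}=b_{il}+b_{ij}[-\epsilon b_{jl}]_++[\epsilon b_{ij}]_+b_{jl}\qquad(i,l\ne j).
\]
This is the rule of matrix mutation.
\end{proof}

\subsection{Indices and $g$-vectors}
Each object $M$ lies in a triangle $T^1\xrightarrow{f}T^0\xrightarrow{q}M\to T^1[1]$ with $T^0,T^1\in\add T$. Its \emph{index} $\ind_TM\in\ZZ^n$ is the multiplicity vector of $T^0$ minus that of $T^1$, and is independent of the triangle. The following lemma is from \cite{DK}. We recall the proof to show that it works over any field.

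\begin{lemma}\label{lem:index}
Let $M$ be rigid, $g=\ind_TM$ and $g'=\ind_{\mu_jT}M$. Then $g$ is the $i$-th unit vector if and only if $M\cong T_i$. Moreover
\begin{equation}\label{eq:g}
g'_j=-g_j,\qquad g_i'=g_i+[b_{ij}]_+g_j-b_{ij}\min(g_j,0)\quad(i\ne j).
\end{equation}
\end{lemma}

\begin{proof}
Choose $f$ in the radical, and let $h\colon T^1\to T^0$ be any map. The composite $M[-1]\to T^1\xrightarrow{qh}M$ vanishes by rigidity. So $qh$ factors through $f$, and since $q$ is an approximation we get $qh=q\alpha f$ for some $\alpha$. Thus $h=\alpha f+f\beta$ is radical. Hence $T^0$ and $T^1$ have no common summand, which gives the first claim.

If $g_j\ge0$, then $T^0=\bar T^0\oplus T_j^{g_j}$, and $T_j$ is not a summand of $T^1$. By the octahedral axiom, the cocone of $\bar T^0\oplus B_j^{g_j}\to T^0\to M$ is an extension of $T^1$ by $(T_j^*)^{g_j}$. It splits because $\mu_jT$ is rigid. This gives $g_j'=-g_j$ and $g_i'=g_i+[B_j:T_i]g_j$. If $g_j\le0$, the dual argument gives $g_j'=-g_j$ and $g_i'=g_i+[B'_j:T_i]g_j$. By Proposition~\ref{prop:matrix} these multiplicities are $[b_{ij}]_+$ and $[-b_{ij}]_+$.
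\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Starting from $T$, mutation attaches to each vertex $t$ of the $n$-regular tree a tilting sheaf $T(t)=\bigoplus_i T_i(t)$ and a cluster $(u_i(t))_i$ of $\cA(B_T)$. By Proposition~\ref{prop:matrix} they have the same exchange matrix. Let $g^t_i(s)$ be the $g$-vector of $u_i(s)$ with respect to the initial vertex $t$. We use two facts, valid for all skew-symmetrizable matrices.

First, $g^t_i(s)$ changes by the rule \eqref{eq:g} when $t$ is mutated. This is \cite[Conj.~7.12]{FZ4}, proved by \cite{NZ} together with the sign-coherence theorem of \cite{GHKK}.

Second, $u_i(s)=u_j(t)$ if and only if $g_i^t(s)$ is the $j$-th unit vector. Indeed, a cluster variable is the theta function of its $g$-vector \cite[\S4]{GHKK}, which gives one implication. Conversely, $F$-polynomials have non-negative coefficients and constant term $1$ \cite{GHKK}. So if $u_i(s)=u_j(t)$, evaluating the separation formula of \cite{FZ4} at $u(t)=(1,\dots,1)$ shows that the $F$-polynomial is $1$. The $g$-vector is then the $j$-th unit vector.

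By the first fact, Lemma~\ref{lem:index} and induction on the distance from $s$ to $t$, we have $g^t_i(s)=\ind_{T(t)}T_i(s)$. By the second fact and Lemma~\ref{lem:index}, $u_i(s)=u_j(t)$ if and only if $T_i(s)\cong T_j(t)$. So $X_{T_i(s)}:=u_i(s)$ is well defined and has the stated properties.
\end{proof}

\section{Cluster characters}

\subsection{Simple pairs}\label{ssec:pairs}
Let $M,N$ be a simple pair. The algebra $\End_\cC(M)$ is the sum of $\End(M)$ and a nilpotent ideal. So one summand in \eqref{eq:ext} vanishes, say $\Ext^1(N,M)$, and $\Ext^1(M,N)$ is simple over $\End(M)$ and over $\End(N)$. Then $B$ is the middle term of any non-split sequence $0\to N\to B\to M\to0$. The other triangle is given by any nonzero map $f\colon N\to\tau M$. Its cone in $\Db(\cH)$ is $\coker f\oplus\ker f[1]$, so
\begin{equation}\label{eq:B'}
B'=\ker f\oplus\tau^{-1}\coker f.
\end{equation}

The next lemma follows \cite[\S7]{BMRRT}.

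\begin{lemma}\label{lem:exch}
If $M,N$ is a simple pair of exceptional sheaves, then $N$ is obtained from $M$ by a mutation, and the exchange triangles have middle terms $B$ and $B'$.
\end{lemma}

\begin{proof}
We work in $\cC$. Let $\epsilon\colon M\to N[1]$ and $\eta\colon N\to M[1]$ be nonzero. Each generates its Ext space over either endomorphism ring. By the long exact sequences, $B$ and $B'$ have no extensions with $M$ or $N$. Hence $M\oplus B\oplus B'$ is rigid, and lies in $\add(M\oplus\bar T)$ for a basic tilting sheaf $M\oplus\bar T$.

Since $\bar T$ has no extensions with $B$ or $B'$, every map $\bar T\to N[1]$ has the form $\epsilon g$, and every map $N\to\bar T[1]$ has the form $h[1]\eta$. Their Calabi-Yau pairing equals that of $\epsilon gh$ with $\eta$. It is zero, because $gh$ is a radical endomorphism of $M$. Thus $N\oplus\bar T$ is rigid.
\end{proof}

\subsection{Finite fields}
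Let $k=\mathbb F_q$. In place of the Euler characteristic we count points over many extensions of $k$. Let $\mathcal P$ be the set of primes not dividing $\Delta$. In the ring $\ZZ^{\mathcal P}$, the sequences $(z_r)$ with $z_r\equiv0\pmod{q^r-1}$ for almost all $r$ form an ideal which meets $\ZZ$ only in $0$. So there is a ring homomorphism
\[
\psi\colon\ZZ^{\mathcal P}\to\Omega
\]
to a field of characteristic zero which kills this ideal.

For $r\in\mathcal P$ put $k_r=\mathbb F_{q^r}$ and $M_r=M\otimes_kk_r$. Let $\cH_r$ be the category of sheaves with an action of $k_r$. Since $k_r/k$ is separable, $\cH_r$ is hereditary with Serre duality, and Hom and Ext commute with scalar extension. Fix a basic tilting bundle $T^\circ$. Its summands stay indecomposable in $\cH_r$, as $r\nmid\Delta$. So we may identify $K_0(\cH_r)$ with $K_0(\cH)$, together with the Euler form, the rank and $\tau$.

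Let $p$ be the least common multiple of the weights and put $\deg=\sum_{j=0}^{p-1}\eu{\tau^jT^\circ,-}$. This form is positive and $\tau$-invariant on nonzero torsion sheaves. Hence $\deg\circ\,\tau^{-1}-\deg$ is a multiple of the rank.

\begin{lemma}\label{lem:bounded}
For a sheaf $M$ and an integer $c$, there are only finitely many subobjects $U\subseteq M_r$ with $\deg U\ge c$. Their classes lie in a finite set independent of $r$.
\end{lemma}

\begin{proof}
The claim implies an upper bound for $\deg U$ independent of $r$. So it passes to extensions $0\to M'\to M\to M''\to0$, because the map sending $U$ to its intersection with $M'_r$ and its image in $M''_r$ has finite fibres. We may thus assume $\rk M\le1$. If $U\ne0$, then $M_r/U$ is torsion. It is determined by the module $\Hom(T^\circ_r,M_r/U)$ over the finite ring $\End(T_r^\circ)$, and this module has $k_r$-dimension at most $\deg M-c$. Both assertions follow.
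\end{proof}

Let $R$ be the ring of series $\sum_{\alpha\in K_0(\cH)}\omega_\alpha z^\alpha$ over $\Omega$ which have, for each $c$, only finitely many terms with $\deg\alpha\ge c$. It is an integral domain. Define
\[
P_{M,r}=\sum_{U\subseteq M_r}z^{[U]-\tau^{-1}[M_r/U]},\qquad X_M=\psi\bigl((P_{M,r})_{r\in\mathcal P}\bigr),
\]
where $\psi$ is applied to each coefficient. The exponent belonging to $U$ has degree $2\deg U$ plus a bounded term. So by Lemma~\ref{lem:bounded}, $X_M\in R$, and each coefficient of a product of such series is a finite sum with index set independent of $r$.

\begin{proposition}\label{prop:finite}
The map $M\mapsto X_M$ is a cluster character. For every basic tilting sheaf $T$, the elements $X_{T_1},\dots,X_{T_n}$ are algebraically independent.
\end{proposition}

\begin{proof}
Fix $r$, and read congruences coefficientwise modulo $q^r-1$. Let $\epsilon\in\Ext^1(M_r,N_r)$ have middle term $B_\epsilon$, and let $U\subseteq M_r$ and $V\subseteq N_r$. Consider the subobjects of $B_\epsilon$ with image $U$ in $M_r$ and intersection $V$ with $N_r$. They exist if and only if $\epsilon$ lies in the kernel of the surjection
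\[
\rho\colon\Ext^1(M_r,N_r)\to\Ext^1(U,N_r/V).
\]
In that case they form a torsor under $\Hom(U,N_r/V)$, so their number is congruent to $1$. Their monomial is the product $z_{U,V}$ of the monomials of $U$ and $V$. Taking $\epsilon=0$ gives $X_{M\oplus N}=X_MX_N$.

Now let $M,N$ be a simple pair as in Section~\ref{ssec:pairs}, and put $d=\dim\Ext^1(M,N)$. For $r\nmid d$, the algebra $\End(M_r)$ is local and $\Ext^1(M_r,N_r)$ is a simple module over it. So every nonzero $\epsilon$ has middle term $B_r$, and every nonzero $f\colon N_r\to\tau M_r$ gives $B'_r$ by \eqref{eq:B'}. Let $e=e(U,V)$ be the $k_r$-dimension of $\Ext^1(U,N_r/V)$. The number of lines in a $k_r$-space is congruent to its dimension. Summing over the lines $k_r\epsilon$ therefore gives
\[
d\,P_{B,r}\equiv\sum_{U,V}(d-e)\,z_{U,V}.
\]
The dual of $\rho$ is the inclusion of $\Hom(N_r/V,\tau U)$ into $\Hom(N_r,\tau M_r)$. So the maps $f$ with $V\subseteq\ker f$ and $J:=\tau^{-1}\im f\subseteq U$ form a space of dimension $e$. For fixed $f$, the pairs $(U,V)$ satisfying these conditions correspond to the pairs of subobjects $V\subseteq\ker f$ and $U/J\subseteq\tau^{-1}\coker f$. The exponents of these two are
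\[
[V]-\tau^{-1}[N_r/V]+[J]\quad\text{and}\quad[U]-[J]-\tau^{-1}[M_r/U],
\]
so the product of their monomials is $z_{U,V}$. Summing over the lines $k_rf$ gives
\[
d\,P_{B',r}\equiv\sum_{U,V}e\,z_{U,V}.
\]
We add the two congruences, apply $\psi$ and divide by $d$. This proves \eqref{eq:char}.

Finally, compare exponents lexicographically by $(\rk,\deg)$. The series $X_M$ is $z^{[M]}$ plus strictly smaller terms. The monomials in the $X_{T_i}$ are the $X_M$ with $M\in\add T$, and these $M$ have distinct classes. So the monomials are linearly independent.
\end{proof}

Identify the initial cluster of $\cA(B_T)$ with $(X_{T_i})_i$. By Proposition~\ref{prop:matrix}, the exchange relations are instances of \eqref{eq:char}. So $X_?$ extends the map of Theorem~\ref{thm:main}(b). This proves part (c) for finite $k$.

\subsection{Domestic and tubular curves}
Now let $k$ be arbitrary. Assume that $\chi_\XX\ge0$ and that the exchange graph is connected. Then $X_E$ is defined in the field of fractions $\mathcal F$ of $\cA(B_T)$ for every exceptional $E$, and we extend it multiplicatively. By Lemma~\ref{lem:exch}, relation \eqref{eq:char} holds for simple pairs of exceptional objects.

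We define $X_?$ on the remaining indecomposables one tube at a time. Rigid objects, simple pairs and their middle terms are determined by $\Db(\cH)$. By (C6) we may therefore assume that the tube consists of the torsion sheaves at a point $x$. By Theorem~\ref{thm:main}(a), all points of weight at least $2$ on the curve in use have degree at most $3$.

\begin{lemma}\label{lem:line}
Let $M$ be a non-rigid indecomposable sheaf at $x$ which forms a simple pair with a bundle $N$. Then $N$ is a pure line bundle and $\kappa=s_x=h_x$.
\end{lemma}

\begin{proof}
The space $\Hom(N,\tau M)$ is simple over $\End(M)$. The residue algebra of $\End(M)$ embeds in the endomorphism algebra of the top of $M$, so the space has dimension at most $s_x$. On the other hand, all simples at $x$ occur in $\tau M$, so its dimension is at least $h_x\rk N\ge s_x$. Hence $N$ is a line bundle and $h_x=s_x$. Simplicity over $\End(N)$ gives $\dim\End(N)=s_x=d_x\kappa$.

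If $N$ is rigid, then $d_x\kappa=\nu(N)\le\kappa$. So $d_x=1$ and $N$ is pure, as claimed.

If $N$ is not rigid, then $\nu(N)\le0$, since $\End(N)$ is a division algebra. But \eqref{eq:RR} and $\|a^y\|^2\ge1/p_y$ give $\nu(N)\ge\kappa\chi_\XX/2\ge0$. Thus $\XX$ is tubular and $a^y_j(N)=1/p_y$ for all $y,j$. Choose $y$ with $p_y\ge2$. The number $h_y/p_y=\dim\Hom(N,S^y_0)$ is at least $s_y$, and at least $\dim\End(N)\ge\kappa$. So $d_y\ge p_y^2\ge4$, a contradiction.
\end{proof}

Suppose that $\kappa=s_x=h_x$. Let $L_0$ be a pure line bundle, and number the simples at $x$ so that $\Hom(L_0,S_0)\ne0$. The pure line bundles $L_j=\sigma_x^{-j}L_0$ form a descending chain with $L_a/L_{b+1}\cong S_{a,b}$. Put $\ell_j=X_{L_j}$. If $p_x\ge2$, then $S_{j-1},L_j$ is a simple pair of exceptional sheaves with middle terms $L_{j-1}$ and $L_{j+1}$. So, with $\xi_j=X_{S_j}$,
\begin{equation}\label{eq:rec}
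\ell_{j-1}+\ell_{j+1}=\xi_{j-1}\ell_j.
\end{equation}

\begin{lemma}\label{lem:hom}
If $p_x=1$ and $\kappa=s_x=h_x$, there is $\xi\in\mathcal F$ such that $\ell_{j-1}+\ell_{j+1}=\xi\ell_j$ for all $j$ and all pure line bundles $L_0$.
\end{lemma}

\begin{proof}
Let $o$ be the type of $L_0$. Let $W$ be the sum of the exceptional torsion sheaves with top $S^y_{o_y}$, taken over all $y$. It is rigid, has $n-2$ summands, and is compatible with every $L_j$. By Lemma~\ref{lem:kernel}, $T^{(j)}=L_j\oplus L_{j+1}\oplus W$ is tilting, and $T^{(j)}=\sigma_x^{-j}T^{(0)}$.

The mutation from $T^{(j-1)}$ to $T^{(j)}$ exchanges $L_{j-1}$ and $L_{j+1}$. Since $[L_{j-1}]+[L_{j+1}]=2[L_j]$, the exchange triangle that comes from an exact sequence has middle term $L_j^2$. By Proposition~\ref{prop:matrix}, the other middle term lies in $\add W$, and it is independent of $j$ because $\sigma_x$ fixes $W$. Thus $\ell_{j-1}\ell_{j+1}=\ell_j^2+w$ for a fixed monomial $w$. It follows that
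\[
\xi=\frac{\ell_{j-1}+\ell_{j+1}}{\ell_j}=\frac{\ell_{j-1}^2+\ell_j^2+w}{\ell_{j-1}\ell_j}=\frac{\ell_j^2+\ell_{j+1}^2+w}{\ell_j\ell_{j+1}}
\]
is independent of $j$.

Let a second pure line bundle $L_0'$ give $\ell'_j$ and $\xi'$. Assign arbitrary positive real values to the initial cluster. Then $\xi>2$, so $\xi=\lambda+\lambda^{-1}$ with $\lambda>1$. We get $\ell_j=\alpha\lambda^j+\beta\lambda^{-j}$, where $\alpha,\beta>0$ since $\alpha\beta(\lambda-\lambda^{-1})^2=w$. Define $\lambda'$ in the same way.

Choose a mutation sequence from $T^{(0)}$ to a tilting sheaf containing $L_0'$, and apply $\sigma_x^{-j}$ to it. This expresses $\ell'_j$ in the cluster of $T^{(j)}$ by a subtraction-free rational function independent of $j$. Letting $j\to\infty$, we find $\lambda'=\lambda^m$ for a positive integer $m$. By symmetry $\lambda$ is also a positive power of $\lambda'$, so $\lambda=\lambda'$. Hence the rational functions $\xi$ and $\xi'$ agree at all positive points, and are equal.
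\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}(c)]
If $p_x\ge2$, put $\xi_j=X_{S_j}$. In the situation of Lemma~\ref{lem:hom} put $\xi_j=\xi$, and in the remaining case put $\xi_j=0$. Choose vectors $v_j\in\mathcal F^2$, $j\in\ZZ$, with $v_{j-1}+v_{j+1}=\xi_{j-1}v_j$ and $\det(v_j,v_{j+1})=1$. Define
\[
X_{S_{a,b}}=\det(v_a,v_{b+2}).
\]
This is a polynomial in $\xi_a,\dots,\xi_b$, so it depends only on the isomorphism class. It agrees with the previous value on exceptional sheaves. Indeed, if $S_{a,b+1}$ is exceptional, the simple pair $S_{a,b},S_{b+1}$ has middle terms $S_{a,b+1}$ and $S_{a,b-1}$, so both values obey the same recursion.

It remains to check \eqref{eq:char} for a simple pair containing a non-rigid sheaf at $x$. Suppose first that both members are torsion, hence both at $x$. In the notation of Section~\ref{ssec:pairs} we can write $M=S_{a,b}$, $N=S_{c,d}$ and $\im f=S_{c,b+1}$, with $a<c\le b+1\le d$. Then
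\[
B=S_{a,d}\oplus S_{c,b},\qquad B'=S_{b+2,d}\oplus S_{a,c-2}.
\]
So \eqref{eq:char} is the Pl\"ucker relation for $v_a,v_c,v_{b+2},v_{d+2}$.

Otherwise Lemma~\ref{lem:line} applies. After renumbering the simples, $N=L_0$ and $M=S_{a,b}$ with $a\le-1\le b$. There is a non-split sequence $0\to L_0\to L_a\oplus S_{0,b}\to S_{a,b}\to0$, and a map $f\colon L_0\to\tau M$ with image $S_{0,b+1}$. Hence
\[
B=L_a\oplus S_{0,b},\qquad B'=L_{b+2}\oplus S_{a,-2}.
\]
By \eqref{eq:rec} or Lemma~\ref{lem:hom}, there is a vector $v$ with $\ell_j=\det(v,v_j)$ for all $j$. Now \eqref{eq:char} reads
\[
\ell_0\det(v_a,v_{b+2})=\ell_a\det(v_0,v_{b+2})+\ell_{b+2}\det(v_a,v_0),
\]
which is the Pl\"ucker relation for $v,v_a,v_0,v_{b+2}$.
\end{proof}

\section{The elliptic types and the number of components}

Every tame bimodule defines an exceptional curve without weights, whose simple sheaves correspond to the simple regular representations. Arbitrary weights can be inserted at finitely many of its points \cite{Le,Ku}. We need two examples.

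The bimodule $k^2$ gives $\PP^1_k$. Here $\kappa=1$, and $s_x=h_x=d_x$ is the degree of the closed point $x$.

For a cyclic extension $K/k$ of degree $d$ with generating automorphism $\theta$, take the $K$-$K$-bimodule $K\oplus K_\theta$. Here $\kappa=d$. Its representations are pairs consisting of a linear and a $\theta$-semilinear map. On $K$, the pair $(\mathrm{id},0)$ gives a point of degree $1$. The pair $(\mathrm{id},\theta)$ gives a point with $s_x=1$ and $h_x=d_x=d$.

\begin{proof}[Proof of Corollary~\ref{cor:tub}]
We have $\sum_xd_x(1-1/p_x)=2$. So a point with $p_x\ge2$ and $d_x\ge4$ exists if and only if $\XX$ has a single weighted point and its weight is $2$, that is, if and only if $n=3$. For $n\ge4$, Theorem~\ref{thm:main} gives the required character. For $n=3$ the exchange graph has two components. The two bijections cannot exist then, since any two clusters are joined by mutations.

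For the last assertion, take two consecutive pure bundles from (C5) together with the sheaf $W$ from the proof of Lemma~\ref{lem:hom}. This tilting sheaf has Ringel's squid algebra as endomorphism ring; see \cite[\S1]{Pe} for its arrows and relations. By \eqref{eq:irr}, the diagram of its exchange matrix has an arrow of weight $4$ between the two bundles. Each weighted point $x$ adds a simply-laced arm with $p_x-1$ vertices. The first vertex of the arm completes that arrow to an oriented triangle, by two arrows of weight $d_x$. These are the diagrams $T_{\mathbf n,\mathbf w}$ of \cite{KG}. The elliptic types $\mathsf G_2$ and $\mathsf F_4$ arise from the following lists of pairs $(p_x,d_x)$:
\[
\{(2,1),(2,3)\},\qquad\{(3,3)\},\qquad\{(3,1),(3,2)\},\qquad\{(2,1),(4,2)\}.
\]
Each diagram supports two matrices, according to whether $s_x/\kappa$ equals $d_x$ or $1/d_x$ at the point with $d_x>1$. Over any finite field, the two examples above realize both.
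\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
It suffices to find an unweighted curve with a point of degree at least $4$. Giving that point weight $m$ then yields $m$ components.

If $k$ is not real closed, the Artin--Schreier theorem shows that $[\bar k:k]$ is infinite. So $\PP^1_k$ has closed points of arbitrarily large degree.

If $k$ is real closed, use the second example with $K=\bar k$. The quotient of the skew polynomial ring $K[\beta;\theta]$ by $\beta^4+1$ is a $2\times2$ matrix algebra over a copy of $K$. The pair $(\mathrm{id},\beta)$ on its simple module gives a point with $\kappa=s_x=2$ and $h_x=4$, so $d_x=4$.
\end{proof}

\end{document}
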